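\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Unitarity bounds for scalars with different sound speeds\\[4pt]
at arbitrary total momentum and multiplicity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When fields have different sound speeds, scattering at zero total momentum
tests only part of unitarity. We obtain the partial wave unitarity relation,
with explicit weights, for any total momentum and any number of particles.
For contact interactions of massless scalars we prove that the norm of the
partial wave matrix is given by the largest on-shell value of the amplitude
times the square root of the initial and final phase space volumes, up to a
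factor bounded in terms of the numbers of legs and derivatives alone. The
estimate is uniform in the sound speeds and the kinematics. It determines the
power of every sound speed in the strong coupling scale of a monomial
derivative vertex. The center-of-mass bounds turn out to be optimal for
non-derivative interactions, while for derivative ones they can overestimate
the strong coupling scale by an arbitrarily large factor. In a model of two
scalars with speed ratio $u\ll1$ this factor is $1/(2\sqrt u)$.
\end{abstract}

\section{Introduction}

Perturbations about a cosmological background generally have several sound
speeds, and their ratios may be large. An example is the Horndeski bounce of
Ref.~\cite{APR}, where the scalar mode is much slower than the tensor ones.
To decide whether such a model is weakly coupled, one has to know how the
strong coupling scale depends on the speeds. With one speed this follows
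from a rescaling of coordinates. With several speeds no rescaling removes
them all, and one turns to unitarity bounds.

Ageeva and Petrov~\cite{AP} derived the unitarity relation and bounds for
$2\to2$ partial wave amplitudes (PWAs) of massless scalars with different
sound speeds. Ageev and Ageeva~\cite{AA} extended them to massive fields with
anisotropic gradient terms. Both works set the total momentum $\vec P$ to
zero and leave multiparticle states implicit. Boosts are broken, however, so
every value of $|\vec P|/E$ gives its own condition. For a single field,
Fujimori, Inami, Izumi and Kitamura~\cite{FIIK} (Lifshitz dispersion) and
Grall and Melville~\cite{GM} (one sound speed) showed that $\vec P\neq0$ can
give stronger constraints. Multiparticle bounds have been developed for
Lorentz invariant theories~\cite{CL,BLP,DLX}.

Here we treat different sound speeds, arbitrary $\vec P$ and arbitrary
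multiplicity together. To our knowledge the following results are new.
\begin{enumerate}
\item The weights in the unitarity relation, eqs.~\eqref{g2}
and~\eqref{vol}, and their extension to any masses and anisotropies,
eq.~\eqref{volgen}.
\item A pointwise bound on contact amplitudes which is both necessary and
sufficient for the partial wave bound, up to a constant independent of the
sound speeds (Theorem~\ref{th1}). This is our main result.
\item The dependence of the strong coupling scale on all sound speeds for
monomial derivative vertices with any number of legs (Theorem~\ref{th2}),
and a criterion for the center-of-mass estimate to be adequate for four legs.
\end{enumerate}
The main tool is that the phase space is a convex polytope times a torus,
with flat measure, whatever the speeds. The coordinates which show this are
the action-angle variables of spatial polygons, due to Kapovich and
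Millson~\cite{KM}; see Ref.~\cite{CS} for their use in integration.

As in Ref.~\cite{AP}, we work in flat space, assume a unitary $S$-matrix and
define the strong coupling scale by applying the bounds to the lowest order
amplitudes. Faster particles can decay by Cherenkov emission, so we also
estimate their widths.

Sections~\ref{s:gen}--\ref{s:multi} contain the unitarity relation,
Sec.~\ref{s:bound} the bounds, and Sec.~\ref{s:scale} the strong coupling
scale. A two-field example is worked out in Sec.~\ref{s:ex}. Appendix~A
computes the phase space volume, and Appendix~B proves the inequality on
which Theorem~\ref{th1} rests.

\section{Unitarity relation}

\subsection{Generalities}
\label{s:gen}

We consider real scalars with the free action
\[
S_0=\sum_i\int d^4x\,\Big(\frac12\dot\phi_i^2-\frac12u_i^2(\vec\nabla\phi_i)^2\Big),
\]
so that $\omega_i=u_ip_i$. A vector written without the arrow denotes its
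length. A \emph{channel} $\alpha$ is a list of $n=n_\alpha\ge2$ particle
types, which we order by their speeds, $u_1\le u_2\le\dots\le u_n$. Its
symmetry factor $\sigma_\alpha$ is the product of the factorials of the
numbers of identical particles. At total energy $E$ and momentum $\vec P$ its
phase space $X_\alpha$ carries the measure
\be
d\Phi_\alpha=(2\pi)^4\,\delta\Big(E-\sum_i\omega_i\Big)\,
\delta^{(3)}\Big(\vec P-\sum_i\vec p_i\Big)
\prod_{i=1}^n\frac{d^3p_i}{(2\pi)^3\,2\omega_i}\,.
\label{measure}
\ee
We write $\Phi_\alpha$ for the total volume and $\av{\dots}$ for averages
with the measure $d\Phi_\alpha/\Phi_\alpha$. At fixed $\vec P$ the energy
$\sum u_ip_i$ is a convex function of the momenta, with minimum $u_1P$. The
channel is therefore open for $E>u_1P$. In that case $X_\alpha$ is the
boundary of a compact convex body, and all its non-empty open subsets have
positive measure. We take $P>0$ and regard the center-of-mass case as the
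limit $P\to0$.

Let $S=1+iT$, and let $M$ be the matrix element of $T$ with
$(2\pi)^4\delta^{(4)}$ removed, between states built with
$\sqrt{2\omega}\,a^\dagger$. Since $S$ commutes with translations, it acts
as a unitary operator $S(E,\vec P)$ at almost every $(E,\vec P)$.
One-particle states occupy a set of measure zero and drop out. In each
channel choose a complete set of Bose symmetric functions $\psi_A$ with
$\av{\psi_A^*\psi_{A'}}=\delta_{AA'}$, cf.~Ref.~\cite{FIIK}. The labels
$A,B,C$ include the channels $\alpha,\beta,\gamma$, respectively. Define
\be
a_{BA}=\frac1{16\pi}\av{\psi_B^*\,M_{\beta\alpha}\,\psi_A},\qquad
g_\alpha=\frac{8\pi\Phi_\alpha}{\sigma_\alpha},
\label{pwa}
\ee
where the average is over both initial and final momenta. In
$-i(T-T^\dagger)=TT^\dagger$ the sum over intermediate states is
$\sum_\gamma\sigma_\gamma^{-1}\int d\Phi_\gamma$. Expanding in the $\psi_C$,
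we get
\be
-\frac i2\big(a_{BA}-a^*_{AB}\big)=\sum_Cg_\gamma\,a_{BC}\,a^*_{AC}\,.
\label{rel}
\ee
To use this relation one needs the weights $g_\gamma$ and a convenient basis.

\subsection{Two-particle states}
\label{s:two}

For two vectors $\vec a,\vec b$ let $\vec q=\vec a+\vec b$ and
$\ell=|\vec q\,|$, and let $\varphi$ be the azimuth of $\vec a$ about
$\vec q$. Trading the polar angle of $\vec a$ for $b$ by the cosine rule gives
\be
\frac{d^3a}{a}\,\frac{d^3b}{b}=\frac{d^3q}{\ell}\;da\,db\,d\varphi,
\qquad |a-b|\le\ell\le a+b .
\label{merge}
\ee
Apply this to $\vec p_1,\vec p_2$ and put $s=p_1+p_2$, $z=(p_2-p_1)/P$. The
triangle inequalities become $|z|\le1$, $s\ge P$, and energy conservation
reads $2E=(u_1+u_2)s+(u_2-u_1)Pz$. Integration over $s$ yields
\[
d\Phi=\frac{dz\,d\varphi}{16\pi^2u_1u_2(u_1+u_2)},\qquad -1\le z\le2\eta-1,
\]
where
\be
\eta=\min\Big(1,\ \frac{E/P-u_1}{u_2-u_1}\Big),
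\label{eta}
\ee
and $\eta=1$ for equal speeds. Define an angle $\theta$ by
$1+z=\eta(1+\cos\theta)$. Then $d\Phi/\Phi=d\cos\theta\,d\varphi/4\pi$. Thus
the functions $\sqrt{4\pi}\,Y_l^m(\theta,\varphi)$ form an exact orthonormal
basis at any total momentum, and
\be
g_\gamma=\frac{2\eta}{\sigma_\gamma\,u_1u_2(u_1+u_2)}\,.
\label{g2}
\ee
Exchange of identical particles maps $(\theta,\varphi)$ to
$(\pi-\theta,\varphi+\pi)$, so only even $l$ occur for them. Rotations about
$\vec P$ conserve $m$, while different $l$ mix in general.

As $P\to0$, the angle $\theta$ becomes the polar angle of $\vec p_2$, and we
recover the relation of Ref.~\cite{AP}. The weight keeps its center-of-mass
value for all $P\le E/u_2$, and then decreases to zero at $P=E/u_1$.

\subsection{Multiparticle states}
\label{s:multi}

The factor $d^3q/\ell$ in eq.~\eqref{merge} has the same form as the two
factors it replaces, so the step can be repeated. Merge two momenta into
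their sum, then merge two of the remaining vectors, and continue until only
$\vec P$ is left. We call such a sequence of $n-1$ mergings a \emph{scheme}.
Equivalently, one arranges $-\vec P,\vec p_1,\dots,\vec p_n$ in some order
into a closed polygon and triangulates it. The lengths $\ell_e$ of the $n-2$
intermediate sums are the lengths of the diagonals. For any scheme,
\be
d\Phi=\frac{(2\pi)^{4-3n}}{2^nP\prod_iu_i}\;
\delta\Big(E-\sum_iu_ip_i\Big)\prod_{i=1}^ndp_i
\prod_{e=1}^{n-2}d\ell_e\prod_{f=1}^{n-1}d\varphi_f\,.
\label{flat}
\ee
The triangle inequalities and energy conservation are linear in the lengths.
Hence the lengths are distributed uniformly over a convex polytope $K$ of
dimension $2n-3$, and the azimuths uniformly over a torus. The speeds only
set the overall factor and the slope of one hyperplane. As a basis one can
take orthogonal polynomials on $K$ times Fourier modes; for identical
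particles these are symmetrized and orthonormalized again.

The volume, and with it the weight in eq.~\eqref{rel}, is found in
Appendix~A:
\be
\Phi=\frac{c_n}{\prod_iu_i}\int[dx]\;w^{3/2-n}\,\big(E^2-wP^2\big)_+^{n-2},
\qquad w=\sum_ix_iu_i^2 .
\label{vol}
\ee
Here $[dx]=\delta(1-\sum x_i)\,d^nx$ with $x_i\ge0$, the function $y_+^k$
equals $y^k$ for $y>0$ and zero otherwise, and
$c_n=2\pi/[(16\pi^2)^{n-1}(n-2)!]$. For $n=2$ this reproduces
eq.~\eqref{g2}.

From now on $f\lesssim h$ means $f\le Ch$, where $C$ depends \emph{only on
the numbers of particles and derivatives} (or on the degrees of the
polynomials involved). We write $f\asymp h$ if $f\lesssim h\lesssim f$.
Appendix~A also shows that
\be
\Phi\asymp\frac{E^{2n-4}\,\mu}{u_1\prod_{i\ge2}u_i^3}\quad
\text{for } u_1P\le\frac E2,\qquad \mu\equiv\min\Big(u_2,\frac EP\Big),
\label{est}
\ee
and that the upper bound in \eqref{est} holds for all $P$.

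\subsection{Unitarity bound}
\label{s:bound}

With the rescaling of Ref.~\cite{AP},
$\tilde a_{BA}=\sqrt{g_\beta g_\alpha}\,a_{BA}$, we have
$S(E,\vec P)=1+2i\tilde a$. The Hermitian part of $\tilde a$ is
$(S-S^\dagger)/4i$, so its operator norm obeys
\be
\Big\|\frac12\big(\tilde a+\tilde a^\dagger\big)\Big\|\le\frac12\,.
\label{opbound}
\ee
This elementary step requires neither time reversal invariance nor
diagonalizability of $\tilde a$.

Consider a \emph{contact interaction}: any Hermitian, normal ordered sum of
local terms with $N\ge4$ fields and at most $D$ derivatives. To first order
in the couplings $\tilde a$ is Hermitian. If $n_\alpha+n_\beta=N$, the
amplitude $M_{\beta\alpha}$ has no spectator terms and is a polynomial of
degree at most $D$ in the energies and momenta. Perturbative unitarity
requires that the corresponding block of $\tilde a$ satisfy
\be
\|\tilde a_{\beta\alpha}(E,\vec P)\|\le\frac12\,.
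\label{tree}
\ee

It is not obvious how this norm is related to the size of the amplitude.
When the speeds are hierarchical or the kinematics is close to threshold,
the phase space degenerates, and $M$ might be large only on a vanishing
fraction of it. The following lemma, proved in Appendix~B, excludes this.

\begin{lemma}
Let $G$ be a polynomial of degree at most $k$ in the lengths $p_i$ and the
components of $\vec p_i$, non-negative on the phase space $X$ of an open
$n$-particle channel. Then
\be
\max_XG\le C(n,k)\,\av G,
\label{nik}
\ee
where $C(n,k)$ does not depend on $G$, $E$, $\vec P$ or the sound speeds.
\end{lemma}

\begin{theorem}\label{th1}
There is a constant $c(N,D)>0$ such that for any contact interaction, any
sound speeds and any two open channels with $n_\alpha+n_\beta=N$,
\be
c(N,D)\,\mathcal B_{\beta\alpha}\le\|\tilde a_{\beta\alpha}\|\le
\mathcal B_{\beta\alpha},\qquad
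\mathcal B_{\beta\alpha}\equiv\frac{\sqrt{g_\alpha g_\beta}}{16\pi}
\max_{X_\alpha\times X_\beta}|M_{\beta\alpha}| .
\label{main}
\ee
\end{theorem}

\begin{proof}
By Parseval's identity the Hilbert--Schmidt norm of the block is
\[
\|\tilde a_{\beta\alpha}\|_{HS}=\frac{\sqrt{g_\alpha g_\beta}}{16\pi}\,
\av{|M_{\beta\alpha}|^2}^{1/2}.
\]
This gives the upper bound. The rank of the block is at most
$r=\binom{4N+D}{D}$, since there are no more than $r$ monomials of degree up
to $D$ in the initial energies and momenta. Hence
$\|\tilde a_{\beta\alpha}\|\ge r^{-1/2}\|\tilde a_{\beta\alpha}\|_{HS}$.
Apply the Lemma to $|M|^2$ as a function of the initial momenta, and then to
its average as a function of the final momenta. This gives
$\max|M|^2\le C(n_\alpha,2D)\,C(n_\beta,2D)\av{|M|^2}$, and the lower bound
follows.
\end{proof}

Thus eq.~\eqref{tree} implies that at \emph{every} on-shell configuration
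\be
|M_{\beta\alpha}|\le\frac1{c(N,D)}
\sqrt{\frac{\sigma_\alpha\sigma_\beta}{\Phi_\alpha\Phi_\beta}}\,.
\label{point}
\ee
Conversely, the same inequality with $c$ replaced by $1$ implies
eq.~\eqref{tree}. No projection on partial waves is needed, and any
cancellations between operators are taken into account. One may test
eq.~\eqref{point} on the simplest configurations, such as collinear ones,
even though they have measure zero.

For interactions without derivatives there is an exact statement. The
amplitudes are constants, so only the constant function contributes in each
channel. By eq.~\eqref{vol}, $g_\alpha(E,\vec P)\le g_\alpha(E,0)$. The matrix
formed by all blocks with $n_\alpha+n_\beta=N$ therefore satisfies
$\tilde a(E,\vec P)=Z\,\tilde a(E,0)\,Z$, where $Z$ is diagonal with entries
$[g_\alpha(E,\vec P)/g_\alpha(E,0)]^{1/2}\le1$. Consequently,
\be
\|\tilde a(E,\vec P)\|\le\|\tilde a(E,0)\|\qquad\text{(no derivatives)}.
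\label{pot}
\ee
By eq.~\eqref{volgen} this remains true with masses and anisotropy. In
particular, the tree level bounds on quartic couplings that follow from
Refs.~\cite{AP,AA} cannot be improved by going to $\vec P\ne0$.

\subsection{Strong coupling scale}
\label{s:scale}

Let $\mathcal A(E)$ be the supremum of $\|\tilde a_{\beta\alpha}\|$ over
$\vec P$ and over all pairs of channels with $n_\alpha+n_\beta=N$. The strong
coupling scale $\Lambda$ is defined by $\mathcal A(\Lambda)=1/2$. We denote
by $\Lambda_0$ the scale obtained in the same way from $\vec P=0$ only.

We call a vertex \emph{monomial} if its amplitude is, up to a phase, a
coupling $\lambda>0$ times a product of energies and scalar products of
spatial momenta. This includes any operator made of distinct fields whose
spatial derivatives are contracted with $\delta_{ab}$. It also includes any
product of the $\dot\phi_i$, with repetitions allowed. Label all $N$ legs in
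the order of their speeds, $v_1\le v_2\le\dots\le v_N$. Let leg $i$ carry
$d_i$ derivatives, $s_i$ of which are spatial. The dimension of the operator
is $\Delta=N+\sum d_i$.

\begin{theorem}\label{th2}
For a monomial vertex with all $d_i\ge1$,
\be
\lambda\,\Lambda^{\Delta-4}\asymp
\Big(\frac{v_2}{v_1}\Big)^{d_1-1/2}\,
\frac{1}{(v_1v_{N-1})^{3/2}}\prod_{i=1}^Nv_i^{\,s_i+3/2}.
\label{law}
\ee
Up to a constant, this scale is reached when the two fastest particles
scatter into the other $N-2$ at $P=E/(2v_{N-1})$.
\end{theorem}

\begin{proof}
We have $|M|\le\lambda\prod_iv_i^{d_i-s_i}p_i^{d_i}$, with equality when all
momenta are collinear. Consider first one channel, with its own labeling
$u_1\le\dots\le u_n$. On its phase space
\[
p_i\le E/u_i\quad(i\ge2),\qquad p_1\le P+E/u_2\le2E/\mu .
\]
If $u_1P\le E/2$, one collinear configuration saturates all these bounds up
to constants. Indeed, let particles $2,\dots,n$ move opposite to $\vec P$
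with a common energy $\omega$, so that $p_1=P+\sum_{i\ge2}\omega/u_i$. Energy
conservation gives $\omega\sum_{i\ge2}(1+u_1/u_i)=E-u_1P$, whence
$\omega\ge E/4n$. Together with eq.~\eqref{est} this shows that
\be
F_\alpha\equiv\Phi_\alpha\max_{X_\alpha}\prod_ip_i^{2d_i}\asymp
E^{2n-4+2\sum d_i}\;\frac{\mu^{1-2d_1}}{u_1}\prod_{i\ge2}u_i^{-3-2d_i}.
\label{F}
\ee
The upper bound holds for all $P$. By Theorem~\ref{th1},
\be
\|\tilde a_{\beta\alpha}\|^2\lesssim
\lambda^2F_\alpha F_\beta\prod_{i=1}^Nv_i^{2(d_i-s_i)},
\label{FF}
\ee
and the collinear configurations give the reverse inequality when
$u_1P\le E/2$ in both channels.

Return to the labeling of all $N$ legs. Since $\tilde a$ is Hermitian, we may
assume that leg $1$ is in $\alpha$. Let $j$ be the first leg in $\beta$. Both
channels are open for $P<E/v_j$. As all $d_i\ge1$, the right-hand side of
eq.~\eqref{F} does not decrease with $P$. It is therefore bounded by its
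value at $P=E/v_j$, and this value is reached up to a constant at
$P=E/(2v_j)$, where the lower bounds apply. At $P=E/v_j$ we have
$\mu_\beta=v_j$. We also have $\mu_\alpha=v_2$, because leg $2$ is either
the second leg of $\alpha$ or the leg $j$. Hence
\be
\sup_{\vec P}\|\tilde a_{\beta\alpha}\|^2\asymp\lambda^2E^{2\Delta-8}
\Big(\frac{v_1}{v_2}\Big)^{2d_1-1}(v_1v_j)^3\prod_{i=1}^Nv_i^{-3-2s_i}.
\label{sup}
\ee
The choice of channels enters only through $v_j^3$. Since $\beta$ has at
least two legs, the largest value is at $j=N-1$. This proves
eq.~\eqref{law}.
\end{proof}

For equal speeds the right-hand side of eq.~\eqref{law} is
$v^{3N/2-3+\sum s_i}$, as one finds by rescaling the coordinates.
Equations~\eqref{F} and~\eqref{FF} hold also when some $d_i$ vanish; only the
maximization over $P$ and over the channels changes.

Let us compare with the center-of-mass estimate for $N=4$. At $P=0$ the
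parameter $\mu$ of a pair is its larger speed. For the pairing $(12|34)$,
eqs.~\eqref{F} and~\eqref{FF} then give
$\|\tilde a_{\beta\alpha}\|^2\asymp\mathcal A^2(v_3/v_4)^{2d_3-1}$. For
$(13|24)$ and $(14|23)$ the factors multiplying $\mathcal A^2$ are,
respectively,
\[
\Big(\frac{v_2}{v_3}\Big)^{2d_1+2}\Big(\frac{v_2}{v_4}\Big)^{2d_2-1},\qquad
\Big(\frac{v_2}{v_3}\Big)^{2d_2+2}\Big(\frac{v_2}{v_4}\Big)^{2d_1-1}.
\]
All three factors are at most $v_3/v_4$, so
\be
\Big(\frac{v_4}{v_3}\Big)^{1/2}\lesssim
\Big(\frac{\Lambda_0}{\Lambda}\Big)^{\Delta-4}\lesssim
\Big(\frac{v_4}{v_3}\Big)^{d_3-1/2}.
\label{ratio}
\ee
For these vertices the center-of-mass estimate fails parametrically if and
only if one leg is much faster than the other three.

The same argument gives the Cherenkov width. A particle of type $N$ and
energy $\omega$ decays into the other legs at the rate
$\Gamma=\Phi\av{|M|^2}/(2\omega\sigma)$, evaluated at $E=\omega$,
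$P=\omega/v_N$. For $v_N\ge2v_1$, the Lemma and eq.~\eqref{F} with $\mu=v_2$
give
\be
\frac\Gamma\omega\asymp\Big(\frac{v_N}{v_{N-1}}\Big)^3\mathcal A(\omega)^2 .
\label{width}
\ee
So $\Gamma$ becomes comparable to $\omega$ at the energy given by
eq.~\eqref{law} with $v_{N-1}$ replaced by $v_N$ in the factor
$(v_1v_{N-1})^{3/2}$. If $v_N\gg v_{N-1}$, the requirement of a narrow width
restricts perturbation theory even more than eq.~\eqref{tree} does. In the
next Section we exhibit a non-monomial vertex for which
$\Lambda\ll\Lambda_0$ while the width stays small up to $\Lambda$.

\section{Example: two real scalar fields}
\label{s:ex}

Take two fields with $u_1<u_2$ and the symmetries $\phi_i\to-\phi_i$. We
first check the weight~\eqref{g2} at one loop for the interaction
$\lambda_3\phi_1^2\phi_2^2/4$ considered in Ref.~\cite{AP}. The $s$-channel
bubble for $\phi_1\phi_2\to\phi_1\phi_2$ contains one propagator of each
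field. Combining them with a Feynman parameter and rescaling the loop
momentum, we find, up to a real constant,
\[
M_{\rm bubble}=-\frac{\lambda_3^2}{16\pi^2}\int_0^1\frac{dx}{w^{3/2}}\,
\ln\Big(\frac{u_1^2u_2^2P^2}{w}-E^2-i0\Big),\qquad w=xu_1^2+(1-x)u_2^2 .
\]
The argument of the logarithm is negative for $\sqrt w>u_1u_2P/E$. For
$E>u_1P$ this gives
\[
{\rm Im}\,M_{\rm bubble}=\frac{\lambda_3^2}{8\pi}\,
\frac{\min(u_2,E/P)-u_1}{u_1u_2(u_2^2-u_1^2)}
=16\pi\,g_{12}\Big(\frac{\lambda_3}{16\pi}\Big)^2 .
\]
This is the two-particle term of eq.~\eqref{rel}, including the factor
$\eta$.\footnote{The $u$-channel bubble is the same function of the energy
and momentum transfer. Contrary to a remark in Ref.~\cite{AP}, it has an
imaginary part for $u_1\ne u_2$: in backward scattering at $P=0$ the energy
transfer is $(u_2-u_1)p$ and the momentum transfer vanishes. This cut
corresponds to four-particle intermediate states produced by Cherenkov
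emission. It does not affect the two-particle weights.}

Now set $u_2=1$, $u_1=u\ll1$ and take instead the dimension six interaction
\be
\mathcal L_{\rm int}=\kappa\,\phi_2\dot\phi_1\,\partial_t(\phi_1\phi_2),
\qquad\kappa>0 .
\label{model}
\ee
Let $\omega,\omega'$ be the energies of the two slow particles. The tree
amplitudes are
\[
M_{12\to12}=\kappa(\omega+\omega')^2,\qquad
M_{22\leftrightarrow11}=\kappa(\omega-\omega')^2 .
\]
The symmetries forbid mixing between these two sectors.

At $P=0$ the second amplitude vanishes. In the first one
$\omega=\omega'=uE/(1+u)$, so it is a pure $s$-wave with
$\tilde a=\kappa uE^2/[2\pi(1+u)^3]$. The center-of-mass bound is
\be
\Lambda_0^2=\frac{\pi(1+u)^3}{\kappa u}\,.
\label{L0}
\ee

For $P>0$ put $b=uP/E$. In the range $u\le b<1$ the formulas of
Sec.~\ref{s:two} give
\[
g_{12}=\frac{2(1-b)}{b(1-u^2)},\qquad
\frac{b-u}{1-u}\le\frac\omega E,\ \frac{\omega'}E\le\frac{b+u}{1+u}\,.
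\]
The kernel $M_{12\to12}$ is non-negative, so the norm of the block lies
between $g_{12}\min M/16\pi$ and $g_{12}\max M/16\pi$. Therefore, uniformly
in $b$,
\[
\|\tilde a_{12,12}\|=\frac{\kappa E^2}{2\pi}\big[b(1-b)+O(u)\big].
\]
For $b\le u$ we have $g_{12}\le2/u$ and $\omega,\omega'\le2uE$, so the norm
is $O(\kappa uE^2)$. The process $22\leftrightarrow11$ requires $P<E$. There
$|\omega-\omega'|\le uP\le uE$, and the norm is at most
$\kappa\sqrt u\,E^2/32\pi$. The supremum is thus reached in the elastic
process near $b=1/2$, and
\be
\Lambda^2=\frac{4\pi}{\kappa}\big[1+O(u)\big],\qquad
\frac{\Lambda_0}{\Lambda}=\frac{1+O(u)}{2\sqrt u}\,.
\label{gain}
\ee
The reason for the difference is kinematical. At $P=0$ the slow particle
carries only a fraction of order $u$ of the energy, while at $P=E/2u$ it
carries about half.

Finally, consider the decay $\phi_2\to\phi_2\phi_1\phi_1$ of a particle with
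energy $E$. The total momentum of the slow pair is at most $2E$, so
$|M|\le4\kappa u^2E^2$. By eq.~\eqref{est}, $\Phi\lesssim E^2/u^3$. Hence
$\Gamma/E\lesssim u\kappa^2E^4$, which is $O(u)$ at $E=\Lambda$. To this
order the fast particle is still narrow when the bound~\eqref{gain} is
saturated.

\section{Summary}

We have obtained the unitarity relation~\eqref{rel} for scalars with
different sound speeds at any total momentum, with explicit weights for
intermediate states of every multiplicity. For contact interactions the
resulting bound is equivalent to the pointwise bound~\eqref{point}, with a
constant that does not depend on the speeds. This leads to the power counting
rule~\eqref{law}. The center-of-mass analysis is optimal for non-derivative
interactions, eq.~\eqref{pot}. For derivative interactions it can miss the
strong coupling scale by a power of a speed ratio, eqs.~\eqref{ratio}
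and~\eqref{gain}.

We have not optimized the constant in Theorem~\ref{th1}; numerical
coefficients in a given model follow from eq.~\eqref{pwa}, as in
Sec.~\ref{s:ex}. The two theorems concern polynomial amplitudes of massless
fields with isotropic dispersion. They do not cover exchange diagrams, for
which one has to use eq.~\eqref{opbound} directly and treat possible poles in
the physical region.

\section*{Appendix A: Phase space volume}

Here we allow the general dispersion relations
$\omega_i^2=m_i^2+\vec p\cdot\mathcal C_i\,\vec p$, with positive definite
matrices $\mathcal C_i$. For $\tau>0$, eq.~\eqref{measure} gives
\[
\int\frac{dE\,d^3P}{(2\pi)^4}\,e^{-E\tau+i\vec P\cdot\vec r}\,\Phi(E,\vec P)
=\prod_{i=1}^nW_{\mathcal C_i,m_i}(\tau,\vec r\,).
\]
The function $W_{\mathcal C,m}$ is the same transform of
$2\pi\theta(E)\delta(E^2-\vec P\cdot\mathcal C\vec P-m^2)$. It is the
Euclidean propagator, whose Schwinger representation is
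\be
W_{\mathcal C,m}=\frac1{16\pi^2\sqrt{\det\mathcal C}}\int_0^\infty dy\,
\exp\Big[-\frac y4\big(\tau^2+\vec r\cdot\mathcal C^{-1}\vec r\,\big)
-\frac{m^2}y\Big].
\label{W}
\ee
In the product of $n$ such integrals put $y_i=x_iy$, so that
$d^ny=y^{n-1}dy\,[dx]$. The total exponent has the form of the one in
eq.~\eqref{W}, with
\[
\mathcal C_x^{-1}=\sum_ix_i\,\mathcal C_i^{-1},\qquad
m_x^2=\sum_i\frac{m_i^2}{x_i}\,.
\]
The extra power of $y$ is removed by the identity
\[
y^{n-1}e^{-m_x^2/y}=\frac1{(n-2)!}\int_0^\infty dm^2\,
(m^2-m_x^2)_+^{n-2}\,e^{-m^2/y}.
\]
All integrands are positive, so the integrations may be interchanged. The
product becomes a superposition of the functions $W_{\mathcal C_x,m}$, and
uniqueness of the Fourier--Laplace transform gives
\be
\Phi(E,\vec P)=c_n\int[dx]\,
\bigg(\frac{\det\mathcal C_x}{\prod_i\det\mathcal C_i}\bigg)^{1/2}
\big(E^2-\vec P\cdot\mathcal C_x\vec P-m_x^2\big)_+^{n-2}.
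\label{volgen}
\ee
In particular, $\Phi(E,\vec P)\le\Phi(E,0)$. A related average over two
matrices appears in the one-loop counterterms of Ref.~\cite{AA}.

For $m_i=0$ and $\mathcal C_i=u_i^2\cdot\mathbf 1$, substitute instead
$y_i=x_iu_i^2y$, and then rescale $y\to y/w$. This produces the factor
$w^{-n}\prod u_i^2$ and replaces $\mathcal C_x$ by $w\cdot\mathbf 1$. The
same steps now give eq.~\eqref{vol}.

To prove eq.~\eqref{est}, use the variables $t_i=x_iu_i^2$, $i\ge2$, in
eq.~\eqref{vol}. Then
\[
\Phi=\frac{c_nE^{2n-4}}{u_1\prod_{i\ge2}u_i^3}\,I,\qquad
I=\int dt_2\cdots dt_n\;w^{3/2-n}\Big(1-\frac{wP^2}{E^2}\Big)_+^{n-2},
\]
and we must show that $I\asymp\mu$. On the support of the integrand
$t_2\le\mu^2$ and $w\ge\sum t_i$. Extending the integrals over
$t_3,\dots,t_n$ to infinity, we get
$I\lesssim\int_0^{\mu^2}dt_2\,t_2^{-1/2}=2\mu$. For the lower bound keep only
the cube $0\le t_i\le\mu^2/4n$, which lies inside the simplex. There
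$w\le u_1^2+\mu^2/4$. If $u_1P\le E/2$, this implies $w\le5\mu^2/4$ and
$wP^2\le E^2/2$. Hence $I\gtrsim\mu^{2n-2}\mu^{3-2n}=\mu$.

\section*{Appendix B: Proof of the Lemma}

We use three classical facts about polynomials of degree at most $r\ge1$.
\begin{enumerate}
\item[(a)] A non-negative trigonometric polynomial is at most $2r+1$ times
its mean, since each Fourier coefficient is bounded by the mean.
\item[(b)] The maximum modulus of a polynomial on an interval is at most
$C(r)$ times its maximum modulus on any subinterval of at least a quarter of
the length (Chebyshev).
\item[(c)] If a polynomial $f$ is non-negative on a convex body $K$ of
dimension $d$, then $\max_Kf\le2(2r^2)^d\av f_K$.
\end{enumerate}
To see (c), join a maximum point to any other point of $K$ by a segment with
parameter $t\in[0,1]$. Markov's inequality gives $|df/dt|\le r^2\max f$. So
$f\ge\frac12\max f$ on the copy of $K$ shrunk by the factor $1/2r^2$ towards
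the maximum point. Sharp inequalities of this kind are given in
Ref.~\cite{BG}.

The constant in (c) does not depend on the shape of $K$, and this is the
source of uniformity in the speeds. The difficulty is that $G$ is not a
polynomial in the coordinates of eq.~\eqref{flat}: the diagonals appear in
denominators. Step~1 isolates these denominators, Step~2 controls them when
some momentum is large, and Step~3 reduces the general case to that one.

\paragraph{Step 1: averaging over azimuths.}
Fix a scheme and consider one merging $\vec q=\vec a+\vec b$. We have
\be
\vec a=\xi\vec q+\vec h,\quad\vec b=(1-\xi)\vec q-\vec h,\quad
\xi=\frac{\ell^2+a^2-b^2}{2\ell^2},\quad h^2=a^2-\xi^2\ell^2,
\label{circle}
\ee
where $\vec h\perp\vec q$ rotates with the azimuth. Products of an odd number
of components of $\vec h$ average to zero. Even products average to sums of
products of $h^2(\delta_{ij}-q_iq_j/\ell^2)$. Thus, if a polynomial has
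degree at most $k$ in the vector components, then $\ell^{2k}$ times its
average is a polynomial in $\vec q$, the other vectors and the lengths. Its
degree in the vector components is still at most $k$, and its total degree
has grown by at most $2k$.

Perform the $n-1$ averages in the order of the mergings, and call the result
$\bar G$. It is a non-negative function on $K$, and
$\bar G\prod_e\ell_e^{2k}$ is a polynomial of degree at most $2kn$. (The last
merging has $\ell=P$, which is a constant.) By eq.~\eqref{flat},
$\av{\bar G}_K=\av G$. Applying (a) at each merging gives $G\lesssim\bar G$.
Now apply (c) to $\bar G\prod_e\ell_e^{2k}$. For any $x\in X$ with non-zero
diagonals we obtain
\be
G(x)\lesssim\av G\,\prod_e\Big(\frac{\max_X\ell_e}{\ell_e(x)}\Big)^{2k}.
\label{step1}
\ee
The scheme may be chosen depending on $x$.

\paragraph{Step 2: configurations with a long side.}
Put $L=P+E/u_2$. Since $\sum_{i\ge2}p_i\le E/u_2$, the sum of any subset of
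the momenta has length at most $L$ everywhere on $X$. Let $R(x)$ be the
largest of $P,p_1,\dots,p_n$ at the point $x$.

Form a closed polygon from $-\vec P,\vec p_1,\dots,\vec p_n$ as follows. Put
the longest vector first, and order the others by decreasing projection on
its direction. The projection of the sum of the first $i$ sides is then a
concave function of $i=1,\dots,n+1$. It equals $R(x)$ at $i=1$ and zero at
$i=n+1$, so it is at least $R(x)/n$ for $i\le n$. The diagonals drawn from
the initial vertex therefore define a scheme with all $\ell_e(x)\ge R(x)/n$.
By eq.~\eqref{step1},
\be
G(x)\lesssim\big(L/R(x)\big)^{2k(n-2)}\av G\qquad\text{for all }x\in X .
\label{step2}
\ee

\paragraph{Step 3: transfer of energy to the slow particles.}
We show that for almost every $x\in X$ there is $y\in X$ such that
\be
G(x)\lesssim G(y),\qquad R(y)\ge\frac{E}{24\,n\,u_2}\,.
\label{step3}
\ee
Since also $R(y)\ge P$, we then have $R(y)\gtrsim L$, and eq.~\eqref{step2}
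applied to $y$ gives $G(x)\lesssim\av G$. By continuity this extends to all
$x$, which proves the Lemma.

At the point $x$ some particle $j$ has energy at least $E/n$. If $u_j<2u_2$,
then $p_j\ge E/(2nu_2)$ and we take $y=x$. Suppose that $u_j\ge2u_2$, so
$j\ge3$. Freeze all momenta except $\vec p_1,\vec p_2,\vec p_j$. These three
particles have fixed total energy $E'$ and momentum $\vec Q$. Put
\[
\vec q=\vec p_1+\vec p_2,\quad\ell=|\vec q\,|,\quad p=p_j,\quad
s=p_1+p_2,\quad z=(p_2-p_1)/\ell .
\]
Denote the values of $p,\ell$ at $x$ by $p_0,\ell_0$. For almost every $x$
both $Q$ and $\ell_0$ are positive. We keep $z$ fixed from now on. Energy
conservation reads
\[
E'=u_jp+\bar u\ell+\tfrac12(u_1+u_2)(s-\ell),\qquad
\bar u=\tfrac12\big[u_1+u_2+(u_2-u_1)z\big]\le u_2 .
\]
So $s$ is an affine function of $(p,\ell)$. The allowed values of $(p,\ell)$
form the convex polygon
\[
\Pi:\qquad|Q-p|\le\ell\le Q+p,\qquad u_jp+\bar u\ell\le E',
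\]
where the last inequality is the condition $s\ge\ell$.

Let $H(p,\ell)$ be the average of $G$ over the azimuth of $\vec p_2$ about
$\vec q$, and then over the azimuth of $\vec q$ about $\vec Q$. As in Step~1,
$G(x)\lesssim H(p_0,\ell_0)$, and $\ell^{2k}H$ is a polynomial in $(p,\ell)$.
Moreover, $H$ itself is a polynomial in $\ell$ and $\zeta=(Q-p)/\ell$. Indeed,
in eq.~\eqref{circle} with $\vec a=\vec p_2$ one has
\[
\xi\vec q=\tfrac12(\ell+zs)\,\hat q,\qquad h^2=\tfrac14(s^2-\ell^2)(1-z^2),
\]
where $\hat q=\vec q/\ell$. Since $\vec p_j=\vec Q-\ell\hat q$, the first
average is a polynomial in $p$, $\ell$ and $\hat q$. The second average is
then a polynomial in $p$, $\ell$ and
\[
\frac{\hat q\cdot\vec Q}{Q}=\frac{\ell+\zeta(Q+p)}{2Q}\,,
\]
and $p=Q-\zeta\ell$. All these degrees are bounded in terms of $k$. We now
distinguish two cases.

\emph{Case $\ell_0\ge Q/2$.} The point $(p,\ell)=(0,Q)$ belongs to $\Pi$,
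because $\bar uQ\le\bar u(p_0+\ell_0)\le E'$. On the segment from
$(p_0,\ell_0)$ to this point, $0<\ell\le2\ell_0$. Applying (b) to
$\ell^{2k}H$ on this segment, we find a point with $p\le p_0/2$ and
$H(p_0,\ell_0)\lesssim H(p,\ell)$.

\emph{Case $\ell_0<Q/2$.} Here $p_0\le3Q/2$. If initially $\zeta<1/2$, let
$\zeta$ increase to $1$ at fixed $\ell=\ell_0$. This segment stays in $\Pi$,
since $p$ decreases and remains positive. By (b) it contains a point with
$\zeta\in[1/2,1]$ at which $H\gtrsim H(p_0,\ell_0)$. If initially
$\zeta\ge1/2$, this move is not needed. Next fix $\zeta$ and let $\ell$ run
from $\ell_0$ to $Q$. This segment also stays in $\Pi$, because
$p=Q-\zeta\ell\ge0$ and
\[
\frac{d}{d\ell}(u_jp+\bar u\ell)=\bar u-\zeta u_j\le u_2-\frac{u_j}2\le0 .
\]
By (b) again, it contains a point with $\ell\ge3Q/4$ at which
$H\gtrsim H(p_0,\ell_0)$. At this point $p_0-p\ge Q/8\ge p_0/12$.

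In both cases particle $j$ has passed at least $1/12$ of its energy to
particles $1$ and $2$. Thus $u_2(p_1+p_2)\ge E/12n$ at the final point. Since
$H$ is an average of $G$, some choice of the two azimuths there gives a
configuration $y$ with $G(y)\ge H$. This configuration satisfies
eq.~\eqref{step3}. \qed

\medskip
The Lemma does not extend uniformly to arbitrary anisotropy. Take two
massless particles with $\mathcal C_1=\mathbf 1$,
$\mathcal C_2={\rm diag}(\epsilon^2,\epsilon^2,1)$ and $P\to0$. The measure
is proportional to $d\Omega/[\nu(1+\nu)]$, where
$\nu^2=\epsilon^2\sin^2\theta+\cos^2\theta$, and $p=E/(1+\nu)$. For $G=p_z^2$
one finds $\max G=E^2/4$, while $\av G=O\big(E^2/\ln(1/\epsilon)\big)$ as
$\epsilon\to0$.

\end{document}
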